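# Species sampling priors with prescribed moments: undecidability at second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A species sampling process (SSP) prior is often chosen to reflect beliefs about the number of distinct species in a sample. We ask which such beliefs can be attained, and show that the answer changes between first and second moments. For expected species counts, attainability is decidable, and a proper SSP with full weak support exists exactly in the interior of the attainable set. Once covariances are also prescribed, there is a fixed sample size at which no algorithm decides whether a proper SSP attains given rational values, with or without full weak support. The same holds when the entire partition law is prescribed. Exact attainability becomes decidable if a diffuse component is allowed, but a single strict linear constraint on second moments remains undecidable. In particular, nonnegativity of quadratic forms in the power sums of a probability vector is undecidable, whereas the linear case is decidable. The proofs realize the solutions of an arbitrary Diophantine equation as a face of the set of attainable second moments.

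## 1. Introduction

Prior information about a population of species usually concerns samples. An investigator may know roughly how many species a given number of individuals will reveal, and how uncertain that count is. Bayesian nonparametric modeling turns such beliefs into a law on infinitely many weights, commonly by tuning a tractable family (De Blasi et al., 2015). Mena et al. (2026) widen the choice by building priors from a finite index and an allocation rule, and assess them through coincidence, occupancy and discovery. They leave open which prior-predictive constraints can be attained, and how to pass from attainable constraints to a prior. This paper addresses both questions for the whole class of species sampling processes (SSPs).

Let $G_0$ be a diffuse probability measure on a Polish space. An SSP has the form
$$
G=\sum_{j\ge1}w_j\delta_{\theta_j}+\Big(1-\sum_{j\ge1}w_j\Big)G_0 ,
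$$
where the atoms $\theta_j$ are i.i.d. from $G_0$ and independent of the nonnegative weights $\boldsymbol w=(w_j)$ (Pitman, 1996). It is *proper* if $\sum_jw_j=1$ almost surely. By Bissiri and Ongaro (2014, Corollary 3), a proper SSP has full weak support if and only if
$$
\mathbb P\big(\sup_jw_j<\varepsilon\big)>0\quad\text{for every }\varepsilon>0. \tag{1}
$$
The Dirichlet process (DP) satisfies this condition. Ties among $n$ draws from $G$ define a partition $\mathcal P_n$ with $c_n$ blocks, and we call $(c_1,\dots,c_n)$ the *accumulation curve*.

Every infinite exchangeable partition arises from an SSP (Kingman, 1978), but this representation does not say which finite-sample values occur. The expected curve is equivalent to the structural distribution, the law of a size-biased weight. Pitman and Yor (1996) raised the question of which laws are structural and gave a sufficient condition. Zhu (2021) determined the possible laws of $c_3$, which already form a convex set with infinitely many extreme points. For binary exchangeable sequences, the corresponding finite-sample problem is the truncated Hausdorff moment problem, which is settled by checking two matrices for positive semidefiniteness.

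We show that no effective criterion exists for proper SSPs. At one fixed sample size, deciding whether prescribed means and covariances of the accumulation curve come from a proper SSP is as hard as the halting problem. When a prior does exist, the size of its finite index admits no computable bound. Second moments are the exact threshold: for means alone we give a decision procedure, a criterion for full weak support and a construction.

The closest earlier results concern the validity of inequalities. Hatami and Norine (2011) reduced Hilbert's tenth problem to inequalities between graph densities, and we adopt their idea of carrying integers on a family of extremal configurations. Acevedo et al. (2023) proved undecidability for polynomial inequalities in the power sums of several vectors. Debus and Schabert (2026) recently proved it for symmetric functions, that is, for general polynomials in the power sums of one vector.

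Our results go further in two ways. First, we show that quadratic forms in the power sums of a probability vector suffice, and that degree two is optimal. Second, we prove undecidability of attaining a single, fully specified point. This does not follow from the undecidability of inequalities, since the closure of the properly attainable set satisfies the same inequalities and has a decidable membership problem.

Section 2 states the main theorem. Section 3 treats means, and Section 4 treats second moments. Three supporting lemmas are proved in Supplement A.

## 2. Attainable summaries

Partition laws do not depend on the order of the weights. We therefore regard a prior as a probability measure on the compact space
$$
\nabla=\Big\{\boldsymbol w:w_1\ge w_2\ge\cdots\ge0,\ \sum_jw_j\le1\Big\},
$$
with the product topology. Finite probability vectors are dense in $\nabla$. Let $\nabla_N$ consist of the sequences with at most $N$ positive terms.

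The coincidence probabilities $T_k(\boldsymbol w)=\sum_jw_j^k$, $k\ge2$, are continuous on $\nabla$. Set $T_1=1$. Given $\boldsymbol w$, the probability that each block $B$ of a fixed partition lies within a block of $\mathcal P_n$ is $\prod_BT_{|B|}$. By Möbius inversion, each partition probability is an integer combination of products $T_{k_1}\cdots T_{k_l}$ with $k_1+\dots+k_l=n$.

We consider three *summaries* $\Phi(\boldsymbol w)$:

- the conditional means $\mathbb E(c_a\mid\boldsymbol w)$, $a\le n$;
- the conditional second moments $\mathbb E(c_ac_b\mid\boldsymbol w)$, $a,b\le n$;
- the conditional law of $\mathcal P_n$.

A prior *attains* $\boldsymbol y$ if $\mathbb E\,\Phi(\boldsymbol w)=\boldsymbol y$. Since $c_1=1$, prescribing second moments is the same as prescribing means and covariances.

**Lemma 2.1 (Moments and power sums).** *The conditional means span the same rational vector space as $1,T_2,\dots,T_n$. Each product $T_kT_l$ with $k+l\le n$ is a rational linear combination of the conditional second moments.*

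*Proof.* By continuity it suffices to consider proper $\boldsymbol w$. Put $Y_a=c_{a+1}-c_a$, with $c_0=0$. For $a\ge0$ and $b>a$,
$$
\begin{aligned}
\mathbb E(Y_a\mid\boldsymbol w)&=\sum_jw_j(1-w_j)^a,\\
\mathbb E(Y_aY_b\mid\boldsymbol w)&=\sum_{i\ne j}w_iw_j(1-w_i-w_j)^a(1-w_j)^{b-a-1}.
\end{aligned}
$$
The first formula proves the first claim. The polynomials $(1-x-y)^a(1-y)^{b-a-1}$, $0\le a<b<n$, form a basis of the polynomials of degree at most $n-2$. The second claim then follows from $T_kT_l=T_{k+l}+\sum_{i\ne j}w_i^kw_j^l$. ∎

**Theorem 2.2 (Undecidability at second order).** *Let $\mathcal S\subset\mathbb N$ be recursively enumerable. There is an integer $n_0$ with the following property. For each $n\ge n_0$, one can compute from $e\in\mathbb N$ a rational exchangeable law $\boldsymbol y_e$ on the partitions of $\{1,\dots,n\}$ and a rational $n\times n$ matrix $A^e$ such that:*

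*(i) If $e\in\mathcal S$, then $\boldsymbol y_e$ is the law of $\mathcal P_n$ under a proper SSP with full weak support. If $e\notin\mathcal S$, no proper SSP gives $(c_1,\dots,c_n)$ the means and covariances that it has under $\boldsymbol y_e$.*

*(ii) If $e\in\mathcal S$, then $\sum_{a,b}A^e_{ab}\mathbb E(c_ac_b)<0$ under some proper SSP with full weak support. If $e\notin\mathcal S$, this sum is nonnegative under every SSP. For deterministic weights, the sum is a rational quadratic form in $T_2,\dots,T_n$.*

The proof is given in Section 4. Taking $\mathcal S$ to be the halting set gives the negative entries of Table 1. The positive entries follow from Proposition 2.3 and Theorem 3.1.

**Table 1.** Existence of a prior meeting a rational specification. The negative entries hold at every fixed $n\ge n_0$.

| Specification and class of priors | Means | Second moments, or the partition law |
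|---|---|---|
| Exact values, all SSPs | decidable | decidable |
| Exact values, proper SSPs | decidable | undecidable |
| Exact values, proper SSPs with full weak support | decidable | undecidable |
| One strict linear inequality, any of these classes | decidable | undecidable |

We use two classical results. The first-order theory of the real ordered field is decidable (Tarski, 1951). By the Davis–Putnam–Robinson–Matiyasevich theorem, every recursively enumerable $\mathcal S$ has an integer polynomial $P$ such that $e\in\mathcal S$ if and only if $P(e,v)=0$ for some vector $v$ of nonnegative integers (Matiyasevich, 1993).

**Proposition 2.3 (Finite representation).** *For each of the three summaries, a value attained by an SSP is attained by a finite mixture of finite weight vectors. These vectors can be taken proper if the SSP is proper. Attainability of a rational value in the class of all SSPs is decidable.*

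*Proof.* Suppose $\boldsymbol w$ has infinitely many positive terms, and choose $n$ of them with distinct values. The map from these terms to their first $n$ power sums has a nonzero Vandermonde Jacobian. We can therefore delete a sufficiently remote tail of $\boldsymbol w$ and adjust the chosen terms so that $\sum_jw_j^k$ is unchanged for $1\le k\le n$. The mean of a bounded random vector lies in the convex hull of its range, which gives the first two claims.

Thus the compact attainable set $\mathcal C$ is the union of the sets $\mathcal C_N=\operatorname{conv}\Phi(\nabla_N)$, which are semialgebraic by Carathéodory's theorem. Transferring the weights beyond $N$ to the diffuse component changes $\mathcal P_n$ with probability at most $\binom n2\sum_{j>N}w_j^2\le n^2/N$. Every point of $\mathcal C$ is therefore within $n^4/N$ of $\mathcal C_N$ in the maximum norm. For $N=1,2,\dots$, use Tarski's theorem to test whether $\boldsymbol y\in\mathcal C_N$ and whether its distance from $\mathcal C_N$ exceeds $n^4/N$. One test eventually succeeds, and it decides whether $\boldsymbol y\in\mathcal C$. ∎

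In particular, proper attainability can be confirmed by a finite search whenever it holds. By Theorem 2.2, it is therefore equivalent to the halting problem at second order.

## 3. Priors with a prescribed mean curve

### 3.1 Finite samples and full weak support

By Lemma 2.1, prescribing $\mathbb E(c_2),\dots,\mathbb E(c_n)$ amounts to prescribing $\boldsymbol y=(\mathbb ET_2,\dots,\mathbb ET_n)$. Let $\mathcal C\subset\mathbb R^{n-1}$ be the attainable set and $\mathcal C_N$ its part attained on $\nabla_N$. The next proof uses a merging step, as in Zhu (2021) for $n=3$.

**Theorem 3.1 (Prescribed means).** *A proper SSP with full weak support attains $\boldsymbol y$ if and only if $\boldsymbol y$ is interior to $\mathcal C$. At a boundary point, all attaining priors are concentrated on one $\nabla_N$. All four problems for means in Table 1 are decidable.*

*Proof.* For $g(x)=\sum_{k=2}^ng_kx^k$, put $S_g(\boldsymbol w)=\sum_jg(w_j)$ and $\langle g,\boldsymbol y\rangle=\sum_kg_ky_k$. If $g\ne0$, then for large $N$,
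$$
g''\text{ has no zero in }(0,2/N]. \tag{2}
$$
If $g''>0$ on this interval, deleting a weight in $(0,1/N]$ lowers $S_g$. If $g''<0$, merging two such weights lowers $S_g$. Under (2), every minimizer of $S_g$ on $\nabla$ therefore belongs to $\nabla_N$. Hence Tarski's theorem decides whether a strict linear inequality can be met. The answer is the same in all three classes, by density of finite probability vectors and mixing with a DP.

The properly attainable values form a dense convex subset of $\mathcal C$, so they include its interior. An interior point is a convex combination, with positive coefficients, of an interior point and the value attained by a DP. The corresponding mixture satisfies (1).

If $\boldsymbol y$ is not interior, separation gives $g\neq0$ and $N$ satisfying (2) and
$$
S_g\ge\langle g,\boldsymbol y\rangle\quad\text{on }\nabla_N. \tag{3}
$$
Conditions (2) and (3) extend this inequality to $\nabla$. Any prior attaining $\boldsymbol y$ is then concentrated on minimizers of $S_g$, hence on $\nabla_N$. If it is proper, then $w_1\ge1/N$ and (1) fails.

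Finally, for $N=2,3,\dots$, test whether $\boldsymbol y$ is interior to $\mathcal C_N$ and whether some $g$ satisfies (2) and (3). Both statements are first order. One eventually holds, because an interior point of $\mathcal C$ is interior to a simplex with vertices in some $\mathcal C_N$. In the first case all three exact problems have positive answers. In the second, full weak support is excluded and the other two problems reduce to $\nabla_N$. ∎

### 3.2 The whole curve

Let $d_a=\mathbb E(c_{a+1}-c_a)$ be the discovery probabilities, and put $\nu_{\boldsymbol w}=\sum_jw_j\delta_{w_j}+(1-\sum_jw_j)\delta_0$. Then $d_a=\int(1-x)^a\nu(\mathrm dx)$, where $\nu=\mathbb E\nu_{\boldsymbol w}$ is the structural distribution. The SSP is proper exactly when $\nu\{0\}=0$.

The question of Pitman and Yor has the following dual answer. It adapts the subadditive duality of integer programming (Gomory, 1969) and parallels the characterization of perfect bin packing (Rhee, 1988; Rhee and Talagrand, 1989). We call $g$ *subadditive* if $g(x+y)\le g(x)+g(y)$ whenever $x,y\ge0$ and $x+y\le1$.

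**Proposition 3.2 (Structural distributions).** *A probability measure $\nu$ on $[0,1]$ is structural if and only if $\int f\,\mathrm d\nu\ge f(1)$ for every polynomial $f$ such that $xf(x)$ is subadditive.*

*Proof.* The inequality holds for $\nu_{\boldsymbol w}$ when $\boldsymbol w$ is a finite probability vector. Necessity follows by continuity and averaging.

The structural distributions form a weakly compact convex set. If $\nu$ lies outside it, some polynomial $\phi$ satisfies $\int\phi\,\mathrm d\nu<\min_{\boldsymbol w}\int\phi\,\mathrm d\nu_{\boldsymbol w}$. Let $f_*(x)$ be the infimum of $\sum_jw_j\phi(xw_j)$ over finite probability vectors. Then $f_*$ is Lipschitz and $f_*\le\phi$, so $\int f_*\,\mathrm d\nu<f_*(1)$. The function $g_*(x)=xf_*(x)$ is subadditive, because decompositions of $x$ and $y$ can be concatenated.

Let $B_{m,x}$ be binomial with parameters $(m,x)$. The polynomial $g_m(x)=\mathbb Eg_*(B_{m,x}/m)$ is subadditive, since a trinomial coupling gives $B_{m,x+y}=B_{m,x}+B_{m,y}$. Moreover, $g_m(x)/x=\mathbb Ef_*\{(1+B_{m-1,x})/m\}$ converges uniformly to $f_*$. For large $m$ this polynomial violates the condition. ∎

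### 3.3 Construction within a tolerance

A prior can be constructed with the arc-flow formulation of bin packing (Valério de Carvalho, 1999).

**Proposition 3.3 (Elicitation by linear programming).** *Given rational intervals for $d_1,\dots,d_{n-1}$ and a rational $\varepsilon\in(0,1)$, a linear program with $O(n^4/\varepsilon^2)$ variables either shows that no SSP meets the intervals, or returns a proper SSP with full weak support that meets them within $\varepsilon$.*

*Proof.* Put $m=\lceil2n^2/\varepsilon\rceil$. Replacing $\boldsymbol w$ by the relative block sizes of $\mathcal P_m$ amounts to resampling $m$ individuals with replacement. It changes each $d_a$, $a<n$, by at most $\binom n2/m\le\varepsilon/4$.

The residual masses of such weights, multiplied by $m$, trace a decreasing path from $m$ to $0$. The probabilities $F_{kl}$ of using the steps $k\to l$ form a unit flow, and
$$
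d_a=\sum_{0\le l<k\le m}F_{kl}\,\frac{k-l}m\Big(1-\frac{k-l}m\Big)^a .
$$
Conversely, any unit flow is generated by the Markov chain with transition probabilities proportional to $F_{kl}$. Search for a flow meeting the intervals widened by $\varepsilon/4$. If none exists, no SSP meets the original intervals. Otherwise mix the resulting prior with a DP, giving the latter probability $\varepsilon/2$. ∎

## 4. Priors with prescribed second moments

Second moments give access only to sums over pairs of weights. We use three such sums. The first forces the weights to be fixed multiples of powers of one real parameter $t$. The second ties together the multiplicities of designated pairs of weights. The third imposes linear equations on the multiplicities, with coefficients depending on $t$. Irreducibility of the equation for $t$ then converts these linear equations into multiplication of integers.

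### 4.1 Pair statistics

For a polynomial $h(x,y)$ divisible by $x^2y^2$ and a nonnegative summable sequence $\boldsymbol x$, write
$$
[h](\boldsymbol x)=\sum_{j,j'}h(x_j,x_{j'}),
$$
including the terms $j=j'$. This is a quadratic form in power sums of order at least two.

Fix a finite set $\mathcal I$ of *types*, with distinct positive integer exponents $b_i$. Let $b^-$ and $b^+$ be the smallest and largest exponents. Each type $i$ has two *classes*, $i0$ and $i1$, both with exponent $b_i$. Assign distinct primes $q_\alpha$ to the classes, and put $x_\alpha(t)=q_\alpha t^{b_\alpha}$.

A nonzero sequence is *aligned*, with parameters $t>0$ and $(n_\alpha)$, if its positive terms consist of $n_\alpha\ge0$ copies of $x_\alpha(t)$ for each class $\alpha$. If its sum is at most $\delta<1$, then $t\le\delta^{1/b^+}$ and $n_\alpha\le t^{-b_\alpha}$. For ordered pairs of distinct classes, define
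$$
R_{\alpha\beta}=\Big(\frac x{q_\alpha}\Big)^{b_\beta}-\Big(\frac y{q_\beta}\Big)^{b_\alpha},\qquad
R=(x-y)\prod_{\alpha\ne\beta}R_{\alpha\beta},\qquad h_1=x^2y^2R^2 .
$$

**Lemma 4.1 (Alignment).** *There are $\delta>0$ and a positive integer $k_1$ such that the following hold for every nonzero $\boldsymbol x$ with sum at most $\delta$ and largest term $X$.*

*(a) $[h_1](\boldsymbol x)\ge0$, with equality if and only if $\boldsymbol x$ is aligned.*

*(b) If $\eta=X^{-k_1}[h_1](\boldsymbol x)^{1/2}\le X^{k_1}$, there is an aligned sequence $\boldsymbol x'$ containing the term $X$, with $|x_j'-x_j|\le\eta$ and $x_j'\le\frac32x_j$ for every $j$.*

The next lemma involves an even integer $M\ge2$, which is fixed in (7). From now on, $C$ denotes a constant that may change between occurrences. It may depend on all fixed choices, including $M$, but never on the sequence or on the equation being encoded.

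**Lemma 4.2 (Balance and linear constraints).** *There are positive integers $\kappa_\alpha$ and rational polynomials $\Omega(t)$ and $h_2(x,y)$ with the following properties. Call an aligned sequence* balanced *if $n_{is}=\kappa_{is}m_i$ for $s=0,1$ and integers $m_i\ge0$. After decreasing $\delta$, every aligned sequence with sum at most $\delta$ satisfies:*

*(a) $\Omega(t)\ge C^{-1}t^{Mb^++k_2}$, where the positive integer $k_2$ does not depend on $M$.*

*(b) $[h_2]=0$ if the sequence is balanced, and $[h_2]\ge C^{-1}t^{-2b^+}\Omega(t)$ otherwise.*

*(c) For each family $f=(f_i)$ of rational polynomials,*
$$
[h_f]=\Omega(t)\prod_{s=0}^1\Big\{\sum_{i\in\mathcal I}f_i(t^{b_i})\frac{n_{is}}{\kappa_{is}}\Big\},
$$
*where $h_f$ is a rational polynomial whose coefficients are fixed quadratic forms in those of $f$, and whose degree is bounded in terms of the degrees of the $f_i$.*

*Both $h_2$ and $h_f$ are divisible by $x^{M+2}y^2$.*

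The proofs are given in Supplements A.1 and A.2. On a balanced sequence, $[h_f]$ is $\Omega(t)$ times the square of $\sum_if_i(t^{b_i})m_i$. The sum of such a sequence is $\sum_ig_im_it^{b_i}$, where $g_i=\kappa_{i0}q_{i0}+\kappa_{i1}q_{i1}$.

### 4.2 Encoding a Diophantine equation

Fix $p\ge2$ and $r\ge7$. We encode integer polynomials $Q(u)=\sum_\mu Q_\mu u^\mu$ in $p$ variables, where $\mu$ ranges over multi-indices with $|\mu|\le r$.

Following Kronecker's substitution, put $a_0=0$ and $a_i=(r+1)^{i-1}$ for $1\le i\le p$. Choose a prime $D>(r+1)^p$. The integers $a\cdot\mu=\sum_{i=1}^pa_i\mu_i$ are distinct and smaller than $D$. The types are a symbol $*$, the integers $0,\dots,p$, and the multi-indices $\mu$, with exponents
$$
b_*=(r-2)D,\qquad b_i=(r-1)D-a_i,\qquad b_\mu=rD-a\cdot\mu .
$$
These are distinct, and $b^+/b^-\le7/5$. Take $\delta$ and $g_i$ from Section 4.1. Set $\Lambda=\wp\prod_{i\in\mathcal I}g_i$, where $\wp$ is a prime exceeding $2/\delta$ and every $g_i$.

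For $u\in\mathbb N_0^p$, define
$$
U(z)=g_0+\sum_{i=1}^pg_iu_iz^{a_i},\qquad \chi_u(z)=z^D-\Lambda U(z).
$$
Eisenstein's criterion at $\wp$ shows that $\chi_u$ is irreducible over $\mathbb Q$. It has a unique positive root, which we denote by $1/t(u)$. Define constants $\gamma_\mu$ by the identity
$$
\Lambda^{r-1}U^r-(g_*\Lambda^2+\Lambda)U^2=\sum_\mu g_\mu\gamma_\mu u^\mu z^{a\cdot\mu}. \tag{4}
$$
They are integers because $g_\mu$ divides $\Lambda$. They are positive because the coefficients of $U^r$ are positive and dominate those of $U^2$, and $\Lambda^{r-1}>g_*\Lambda^2+\Lambda$.

Let $m(u)$ have entries $m_*=m_0=1$, $m_i=u_i$ for $1\le i\le p$, and $m_\mu=\gamma_\mu u^\mu$. Let $\boldsymbol x(u)$ be the balanced sequence with parameters $t(u)$ and $m(u)$. Consider four linear forms in $m$:
$$
\begin{aligned}
\ell_1&=m_0-\Lambda\sum_{i\in\mathcal I}g_im_it^{b_i},&\qquad \ell_2&=m_*-m_0,\\
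\ell_3&=m_*t^{b_*}-\Lambda\sum_{i=0}^pg_im_it^{b_i},& \ell_4&=\sum_\mu Q_\mu m_\mu/\gamma_\mu .
\end{aligned} \tag{5}
$$

**Lemma 4.3 (Multiplication from irreducibility).** *Each $\boldsymbol x(u)$ has sum $1/\Lambda$. There are positive integers $C_0$ and $k_3$, independent of $Q$, such that every balanced sequence with sum at most $3/(2\Lambda)$ either has $m=m(u)$ for a zero $u\in\mathbb N_0^p$ of $Q$, or satisfies*
$$
\ell_1^2+\ell_2^2+\ell_3^2+\ell_4^2\ge t^{k_3}/C_0 .
$$
*For such a sequence, all four forms vanish if and only if it is $\boldsymbol x(u)$ for a zero $u$ of $Q$. The exponent $k_3$ depends only on $r$ and $D$.*

The proof is given in Supplement A.3. Let $\boldsymbol w(u)$ be the ranked probability vector $\Lambda\boldsymbol x(u)$. Since $u_it(u)^{rD}\le1$, its largest weight satisfies
$$
w_1(u)\le C\big(\max_iu_i\big)^{-1/(rD)}\qquad(u\ne0). \tag{6}
$$
None of $k_1,k_2,k_3$ depends on $M$, so we may fix
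$$
M=10(k_1+k_2+k_3). \tag{7}
$$

Let $h_3$ be the sum of the four polynomials $h_f$ corresponding to (5). Let $h_4$ be the polynomial $h_f$ with $f_0(z)=z^{k_3+1}$ and all other $f_i$ zero. On balanced sequences with sum at most $\delta$,
$$
[h_3]=\Omega(t)(\ell_1^2+\dots+\ell_4^2),\qquad
[h_4]=\Omega(t)\,m_0^2\,t^{2b_0(k_3+1)}\le\Omega(t)t^{k_3}. \tag{8}
$$
Let $n_0$ bound the degrees of $h_1,\dots,h_4$. It can be chosen independently of $Q$.

**Theorem 4.4 (Diophantine faces).** *Let $n\ge n_0$, and let $Q$ be an integer polynomial of degree at most $r$ in $p$ variables. Put*
$$
Z_Q=\{\boldsymbol 0\}\cup\{\boldsymbol w(u):u\in\mathbb N_0^p,\ Q(u)=0\}.
$$
*If a prior is concentrated on $Z_Q$, then so is every prior giving $(c_1,\dots,c_n)$ the same means and covariances.*

*Proof.* Evaluate the pair statistics at $\boldsymbol x=\boldsymbol w/\Lambda$. The statistics $[h_1],[h_2],[h_3]$ vanish on $Z_Q$. By Lemma 2.1, they have mean zero under the second prior as well.

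Since $[h_1]\ge0$, Lemma 4.1 shows that $\boldsymbol x$ is almost surely zero or aligned. On this set $[h_2]\ge0$, so Lemma 4.2 shows that $\boldsymbol x$ is almost surely zero or balanced. On this smaller set $[h_3]\ge0$, so (8) and Lemma 4.3 give $\boldsymbol w\in Z_Q$ almost surely. ∎

### 4.3 Exact specifications

The target $\boldsymbol y_e$ must be computed without knowing whether the equation has a solution. We add known solutions whose partition laws span those of all possible solutions, and then place the target close to the law of the all-singleton partition.

*Proof of Theorem 2.2(i).* Represent $\mathcal S$ by a polynomial $P(e,v)$, with $v\in\mathbb N_0^{p-1}$. Include an unused variable, so that the solution set is always empty or infinite. Take $r=\max(7,2\deg P+1)$. Write $|v|=\sum_iv_i$ and, for an integer $H\ge0$ chosen below, put
$$
Q(v,u_p)=u_p+|v|P(e,v)^2-H,\qquad \hat v=\big(v,\,H-|v|P(e,v)^2\big).
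$$
The zeros of $Q$ in $\mathbb N_0^p$ are the points $\hat v$ with nonnegative last coordinate. Those with $P(e,v)\ne0$ lie in $\{0,\dots,H\}^p$. Let $\Phi(\boldsymbol w)$ denote the conditional law of $\mathcal P_n$.

*An irreducible polynomial.* The polynomial $\chi(z,v)=\chi_{\hat v}(z)$ is monic in $z$ and has an irreducible specialization at $v=0$. It is thus irreducible over $\mathbb Q$. Its irreducible factors over $\mathbb C$, taken monic in $z$, are Galois conjugates and have equal degrees in $z$. As $D$ is prime, either there is one factor or $\chi=\prod_j\{z-\phi_j(v)\}$. In the latter case $\prod_j\phi_j=\pm\Lambda g_0$, so every $\phi_j$ is constant. This is impossible, since the coefficient of $z$ in $\chi$ is $-\Lambda g_1v_1$. Hence $\chi$ is irreducible over $\mathbb C$.

*A spanning grid.* Each $T_k(\boldsymbol w(u))$ is a rational polynomial in $u$ and $t(u)$, of degree at most $krD$ in the latter. Therefore, with $\tau=1/t(\hat v)$,
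$$
\Phi(\boldsymbol w(\hat v))=\tau^{-nrD}\,\Psi(\tau,v),
$$
where $\Psi$ is a vector of rational polynomials. Reducing modulo $\chi$, we may assume $\deg_z\Psi<D$. The degrees of $\Psi$ remain bounded independently of $e$ and $H$. Let $V$ be the real span of the coefficient vectors of $\Psi$. It has a rational basis and contains $\Phi(\boldsymbol w(u))$ for every zero $u$ of $Q$.

For any real linear functional $\lambda$, the resultant $\operatorname{Res}_z(\chi,\lambda\Psi)$ is a polynomial in $v$. Its degree is at most an integer $W$ that does not depend on $\lambda$, $e$ or $H$. Set
$$
\mathcal G=\{0,\dots,W\}^{p-1},\qquad H=\max_{v\in\mathcal G}|v|P(e,v)^2 .
$$
Then $\hat v$ is a zero of $Q$ in $\mathbb N_0^p$ for every $v\in\mathcal G$.

Suppose $\lambda$ annihilates $\Phi(\boldsymbol w(\hat v))$ for all $v\in\mathcal G$. The resultant then vanishes on $\mathcal G$, and hence identically. Irreducibility of $\chi$ and $\deg_z\Psi<D$ give $\lambda\Psi=0$, so $\lambda$ annihilates $V$. The grid laws therefore span $V$. Their affine hull is the rational affine space $V_1$ of vectors in $V$ whose coordinates sum to one.

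*The target.* It follows that some rational vector $\bar{\boldsymbol y}$ lies in the relative interior of the convex hull of the grid laws. These laws have real algebraic entries, so enumeration and Tarski's theorem find such a vector. Let $N$ be the largest number of positive terms of $\boldsymbol w(u)$ for $u\in\{0,\dots,H\}^p$. Define
$$
\boldsymbol y_e=\varepsilon\bar{\boldsymbol y}+(1-\varepsilon)\Phi(\boldsymbol 0),\qquad \varepsilon=\frac1{4N}.
$$
This rational law is computable from $e$. It is attained by a prior concentrated on $Z_Q$, and its tie probability $\mathbb ET_2$ is at most $\varepsilon$.

*The two cases.* Suppose $e\notin\mathcal S$. By Theorem 4.4, a proper prior with the same means and covariances is concentrated on vectors $\boldsymbol w(u)$ with $u\in\{0,\dots,H\}^p$. Each has $T_2\ge1/N$, which contradicts $\mathbb ET_2\le\varepsilon$.

Suppose $e\in\mathcal S$. Then $Q$ has infinitely many zeros $u^{(l)}$. By (6), $w_1(u^{(l)})\to0$, so $\boldsymbol z_l=\Phi(\boldsymbol w(u^{(l)}))\to\Phi(\boldsymbol 0)$. In particular, $\Phi(\boldsymbol 0)\in V_1$. Write
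$$
\boldsymbol y_e=(1-\varepsilon)\boldsymbol z_l+\varepsilon\Big[\bar{\boldsymbol y}+\frac{1-\varepsilon}\varepsilon\{\Phi(\boldsymbol 0)-\boldsymbol z_l\}\Big].
$$
The bracket lies in $V_1$ and tends to $\bar{\boldsymbol y}$, so for large $l$ it is a mixture of grid laws. For each such $l$, we obtain a proper prior attaining $\boldsymbol y_e$ with positive mass at $\boldsymbol w(u^{(l)})$. A mixture of these priors with positive coefficients attains $\boldsymbol y_e$ and satisfies (1). ∎

In a two-stage representation of a proper SSP (Mena et al., 2026), a label $J$ is selected below a finite index $K$. Thus $J\le K$ and $\mathbb P(J=j\mid\boldsymbol w)=w_j$, in some enumeration of the weights. No choice of prior, enumeration or allocation rule keeps this index computably bounded.

**Corollary 4.5 (No computable bound on the index).** *Let $\mathcal S$ be the halting set. There is no computable function $k(e)$ such that every properly attainable $\boldsymbol y_e$ is attained by a proper SSP having a two-stage representation with $\mathbb P\{K\le k(e)\}\ge1/2$.*

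*Proof.* Such a prior is concentrated on the vectors $\boldsymbol w(u)$ with $Q(u)=0$. Since $\mathbb ET_2\le1/(4N)$, it gives probability at most $1/4$ to $u\in\{0,\dots,H\}^p$. Conditional on the weights, the event $J\le k$ has probability at most $k\sup_jw_j$. Some zero $u=\hat v$ outside this box therefore has $w_1(u)\ge1/\{4k(e)\}$. It satisfies $P(e,v)=0$, and (6) bounds its size computably. A finite search would then decide whether $e\in\mathcal S$. ∎

### 4.4 A single inequality

The proof of Theorem 4.4 applies three statistics in succession. The quantitative parts of the lemmas allow us to combine them into one.

*Proof of Theorem 2.2(ii).* Now take $Q=P(e,\cdot)$, regarded as a polynomial in $p$ variables. Let $\|Q\|$ be one plus its largest absolute coefficient. For integers $C_1,C_2$ chosen below independently of $e$, put
$$
h'=C_1\|Q\|^2h_2+h_3-\frac{h_4}{2C_0},\qquad h=C_2\|Q\|^6h_1+h'.
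$$
By Lemma 2.1, $[h](\boldsymbol w/\Lambda)=\sum_{a,b}A^e_{ab}\mathbb E(c_ac_b\mid\boldsymbol w)$ for a computable rational matrix $A^e$.

If $Q(u)=0$, then $[h](\boldsymbol x(u))=-[h_4](\boldsymbol x(u))/(2C_0)<0$. Mixing the point mass at $\boldsymbol w(u)$ with a small amount of a DP preserves the sign and gives full weak support.

Suppose that $Q$ has no zero. We must show that $[h](\boldsymbol x)\ge0$ for every nonzero $\boldsymbol x$ with sum at most $1/\Lambda$.

*Aligned sequences.* Let $\boldsymbol x'$ be aligned, with sum at most $3/(2\Lambda)$. Lemma 4.2(c) gives
$$
|[h_3](\boldsymbol x')|+|[h_4](\boldsymbol x')|\le C\|Q\|^2t^{-2b^+}\Omega(t).
$$
If $\boldsymbol x'$ is not balanced, Lemma 4.2(b) therefore gives $[h'](\boldsymbol x')\ge\Omega(t)$, provided $C_1$ is large enough. If it is balanced, Lemma 4.3 and (8) give $[h'](\boldsymbol x')\ge\Omega(t)t^{k_3}/(2C_0)$. Any term $X$ of $\boldsymbol x'$ satisfies $X\le Ct^{b^-}$. Lemma 4.2(a) and $b^+/b^-\le7/5$ thus yield, in both cases,
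$$
[h'](\boldsymbol x')\ge C^{-1}X^{7M/5+k_2+k_3}=C^{-1}X^{3M/2-k_1}, \tag{9}
$$
where the equality follows from (7).

*General sequences.* Let $X$ be the largest term of $\boldsymbol x$. Since $x^{M+2}y^2$ divides $h'$, this polynomial and its first partial derivatives are bounded in absolute value by $C\|Q\|^2X^Mxy$ on $[0,3X/2]^2$. Put $\epsilon=1/(C_3\|Q\|^2)$, with $C_3$ a large constant.

If $[h_1](\boldsymbol x)\le\epsilon^2X^M$, Lemma 4.1(b) applies with $\eta\le\epsilon X^{M/2-k_1}\le X^{k_1}$. The resulting $\boldsymbol x'$ contains $X$ and has sum at most $3/(2\Lambda)$. By the mean value theorem,
$$
|[h'](\boldsymbol x)-[h'](\boldsymbol x')|\le C\|Q\|^2X^M\eta\le(C/C_3)X^{3M/2-k_1}.
$$
For large $C_3$, (9) gives $[h](\boldsymbol x)\ge[h'](\boldsymbol x)\ge0$.

If instead $[h_1](\boldsymbol x)>\epsilon^2X^M$, then
$$
|[h'](\boldsymbol x)|\le C\|Q\|^2X^M\le CC_3^2\|Q\|^6[h_1](\boldsymbol x).
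$$
Taking $C_2\ge CC_3^2$ gives $[h](\boldsymbol x)\ge0$ in this case too. ∎

## 5. Discussion

Beliefs about expected occupancy and discovery can be checked exactly, and matched within a tolerance by a prior with full weak support. Adding their covariances removes the possibility of a general exact test. No computable list of decidable conditions, even an infinite one, characterizes the second moments of proper SSPs. Such a list would detect every unattainable specification, while Proposition 2.3 detects every attainable one.

The obstruction concerns exact matching. The specifications $\boldsymbol y_e$ lie on the boundary of the attainable set, and the approximation in Proposition 2.3 computes the distance from that set to any given accuracy. A general elicitation method for proper SSPs can therefore work within a tolerance, but it cannot always tell whether the tolerance may be set to zero.

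The sample size $n_0$ produced by the proof is very large, and the smallest possible value is unknown. Our construction also uses covariances between different sample sizes. It does not determine the attainable laws of the single count $c_n$, which is the problem studied by Zhu (2021).

## Supplement A. Proofs of the encoding lemmas

### A.1 Alignment

*Proof of Lemma 4.1(a).* Let $\Gamma_{\alpha\beta}=\{(x_\alpha(t),x_\beta(t)):t>0\}$, the zero set of $R_{\alpha\beta}$ in $(0,\infty)^2$. In logarithmic coordinates it is a line with intercept $\log q_\beta-(b_\beta/b_\alpha)\log q_\alpha$. Logarithms of distinct primes are linearly independent over $\mathbb Q$, so this intercept is nonzero and determines $(\alpha,\beta)$. These curves and the diagonal are therefore distinct, and any two meet at most once. Choose $\delta$ so that no two meet in $(0,\delta]^2$.

Nonnegativity of $[h_1]$ and its vanishing on aligned sequences are immediate. Suppose $[h_1](\boldsymbol x)=0$. Every ordered pair of distinct positive values then lies on exactly one curve, which gives each value a class and gives the pair a parameter. If there are at most two distinct values, the sequence is aligned. Otherwise take any three distinct values and write
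$$
(x,y)=(x_\alpha(t_1),x_\beta(t_1)),\quad
(y,z)=(x_{\beta'}(t_2),x_\gamma(t_2)),\quad
(z,x)=(x_{\gamma'}(t_3),x_{\alpha'}(t_3)),
$$
where
$$
\beta'\ne\gamma,\qquad\gamma'\ne\alpha',\qquad\alpha\ne\beta. \tag{S.1}
$$
The numbers $s_i=\log t_i$ solve
$$
\begin{aligned}
b_\beta s_1-b_{\beta'}s_2&=\log(q_{\beta'}/q_\beta),\\
b_\gamma s_2-b_{\gamma'}s_3&=\log(q_{\gamma'}/q_\gamma),\\
b_{\alpha'}s_3-b_\alpha s_1&=\log(q_\alpha/q_{\alpha'}).
\end{aligned} \tag{S.2}
$$
There are finitely many such systems. Each nonsingular one determines a positive value of $x$, and we take $\delta$ below all these values. The system is then singular, so there are positive rationals $\lambda_i$ with
$$
\lambda_1b_\beta=\lambda_3b_\alpha,\qquad
\lambda_1b_{\beta'}=\lambda_2b_\gamma,\qquad
\lambda_2b_{\gamma'}=\lambda_3b_{\alpha'}. \tag{S.3}
$$
The combination of the right sides of (S.2) with coefficients $\lambda_i$ vanishes. By independence of the logarithms, the arrows $\beta\to\beta'$, $\gamma\to\gamma'$ and $\alpha'\to\alpha$, carrying flows $\lambda_1,\lambda_2,\lambda_3$, have equal inflow and outflow at every class. Each arrow therefore lies on a directed cycle.

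By (S.1), no two arrows form a cycle of length two. A cycle of length three would require $\beta'=\alpha'$, $\alpha=\gamma$, $\gamma'=\beta$ and equal flows. Then (S.3) would give three distinct classes $\alpha,\beta,\beta'$ the same exponent, whereas each exponent belongs to only two classes. All three arrows are thus loops, and (S.2) gives $t_1=t_2=t_3$.

Pairs sharing a value consequently assign it the same class and have the same parameter. It follows that all pairs have one parameter $t$, and the sequence is aligned. ∎

*Proof of Lemma 4.1(b).* Let $\mathcal F$ consist of the distinct functions $0$, $X$ and $q_\beta(X/q_\alpha)^{b_\beta/b_\alpha}$, $\alpha\ne\beta$. These are the nonnegative roots in $y$ of $yR(X,y)$. For $\psi,\psi'\in\mathcal F$, both $\psi-\psi'$ and $R(\psi,\psi')$ are finite linear combinations of powers of $X$. Hence there is $k\ge1$ such that each is either identically zero, or at least $X^k$ in absolute value for all small $X$. Decrease $\delta$ accordingly.

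For $y\ge0$ and an integer $b\ge1$, we have $|y^b-\psi^b|\ge\psi^{b-1}|y-\psi|$. Every root other than the one nearest to $y$ is at distance at least $X^k/2$ from $y$. Applying these bounds to the factors of $R$ gives, for large $k_1$,
$$
|Xy\,R(X,y)|\ge X^{k_1}\min_{\psi\in\mathcal F}|y-\psi(X)| .
$$
Let $x_j'$ be a root nearest to $x_j$. The term $X$ is unchanged. Since $h_1(X,x_j)\le[h_1](\boldsymbol x)$, we have $|x_j'-x_j|\le\eta$. If $x_j'>0$, then $x_j'\ge X^k\ge3\eta$ for large $k_1$, so $x_j'\le\frac32x_j$.

For two positive terms of $\boldsymbol x'$, the Lipschitz continuity of $R$ gives
$$
|R(x_j',x_{j'}')|\le CX^{-2k}[h_1](\boldsymbol x)^{1/2}+C\eta<X^k,
$$
again for large $k_1$. The left side must therefore be zero. Thus $[h_1](\boldsymbol x')=0$, and part (a) applies after replacing $\delta$ by $2\delta/3$. ∎

### A.2 Balance and linear constraints

*Proof of Lemma 4.2.* Put $J_0=x^2y^2R/(x-y)$ and $J_{\alpha\beta}=x^2y^2R/R_{\alpha\beta}$. Among the diagonal and the curves $\Gamma_{\alpha\beta}$, each of these polynomials vanishes on all except the one whose factor was removed. On that one it is not identically zero. In particular,
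$$
\rho(z)=J_0(z,z),\qquad \rho_i(z)=J_{i0,i1}(q_{i0}z,q_{i1}z)
$$
are nonzero polynomials.

*The balancing statistic.* Define
$$
\Delta(z)=z^M\Big\{\rho(z)\prod_{i,s}\rho_i(z/q_{is})\Big\}^2 .
$$
Its lowest term is $\sigma z^{2L}$, where $\sigma>0$ and $2L-M\ge0$ does not depend on $M$. The polynomial $\Delta_{is}(z)=q_{is}^{-2L}\Delta(q_{is}z)$ equals $\sigma z^{2L}\{1+O(z)\}$ and is divisible by $z^M\rho_i(z)$. Set $E_i=(q_{i0}q_{i1})^L(\Delta_{i0}+\Delta_{i1})/\rho_i$ and
$$
h_2(x,y)=J_0(x,y)\frac{\Delta(x)}{\rho(x)}-\sum_iJ_{i0,i1}(x,y)E_i(x/q_{i0}).
$$
This polynomial is divisible by $x^{M+2}y^2$. On an aligned sequence, put $N_{is}=q_{is}^Ln_{is}$ and evaluate $\Delta_{is}$ at $t^{b_i}$. Then
$$
\begin{aligned}
[h_2]&=\sum_i\big\{\Delta_{i0}N_{i0}^2+\Delta_{i1}N_{i1}^2-(\Delta_{i0}+\Delta_{i1})N_{i0}N_{i1}\big\}\\
&=\sum_i\Delta_{i0}(N_{i0}-N_{i1})\Big\{N_{i0}-N_{i1}+\Big(1-\frac{\Delta_{i1}}{\Delta_{i0}}\Big)N_{i1}\Big\}.
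\end{aligned}
$$
The last term inside the braces has absolute value at most $Ct^{b_i}n_{i1}\le C\delta$. This is at most $1/2$ after decreasing $\delta$. Since $N_{i0}-N_{i1}$ is an integer, the $i$th summand is zero when $N_{i0}=N_{i1}$ and is at least $\Delta_{i0}/2\ge C^{-1}t^{2Lb^+}$ otherwise. With $\kappa_{i0}=q_{i1}^L$ and $\kappa_{i1}=q_{i0}^L$, coprimality shows that $N_{i0}=N_{i1}$ for all $i$ exactly when the sequence is balanced.

*Selecting one pair of classes.* Let $B=\prod_ib_i$ and define
$$
\widetilde J_{\alpha\beta}(x,y)=\prod_{\zeta^B=1}J_{\alpha\beta}(\zeta^{b_\alpha}x,\zeta^{b_\beta}y).
$$
This is a multiple of $J_{\alpha\beta}$, and its coefficients are rational by Galois invariance. Its restriction to $\Gamma_{\alpha\beta}$ is a nonzero polynomial in $t$ that is invariant under $t\mapsto\zeta t$. It therefore has the form $\omega_{\alpha\beta}(t^B)$. Let $M'$ be the least multiple of $B$ with $M'\ge(2L+2)b^+$, and put
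$$
\Omega(t)=t^{M'}\prod_{\alpha\ne\beta}\omega_{\alpha\beta}(t^B)^2 .
$$
The product does not depend on $M$, and $M'-Mb^+$ is bounded independently of $M$. This gives (a) for small $t$. Also $t^{-2b^+}\Omega(t)\le Ct^{2Lb^+}$, which completes (b).

The quotient $\Omega(t)/\omega_{\alpha\beta}(t^B)$ is a polynomial in $t^B$. Substitute $(x/q_\alpha)^{B/b_\alpha}$ for $t^B$ and multiply by $\widetilde J_{\alpha\beta}$. The resulting polynomial $I_{\alpha\beta}$ equals $\Omega(t)$ on $\Gamma_{\alpha\beta}$ and vanishes on the diagonal and the other curves. It is divisible by $x^{M+2}y^2$, since $M'/b_\alpha\ge M$. Part (c) now holds with
$$
h_f(x,y)=\sum_{i,j\in\mathcal I}I_{i0,j1}(x,y)\,\frac{f_i(x/q_{i0})\,f_j(y/q_{j1})}{\kappa_{i0}\kappa_{j1}} .\qquad\blacksquare
$$

### A.3 Multiplication from irreducibility

*Proof of Lemma 4.3.* First suppose $m_*=m_0=1$. Put $u=(m_1,\dots,m_p)$ and $\tau=1/t$. Then
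$$
\tau^{(r-1)D}\ell_3=\chi_u(\tau),\qquad\tau^{rD}\ell_1=F(\tau), \tag{S.4}
$$
where
$$
F(z)=z^{rD}-\Lambda\Big\{g_*z^{2D}+z^DU(z)+\sum_\mu g_\mu m_\mu z^{a\cdot\mu}\Big\}.
$$
Substituting $z^D\equiv\Lambda U$ and using (4) gives
$$
F(z)\equiv\Lambda\sum_\mu g_\mu(\gamma_\mu u^\mu-m_\mu)z^{a\cdot\mu}\pmod{\chi_u}. \tag{S.5}
$$
The exponents on the right are distinct and smaller than $D$. Thus $\chi_u$ divides $F$ if and only if $m=m(u)$. In particular, $\boldsymbol x(u)$ has $\ell_1=\ell_2=\ell_3=0$ and $\ell_4=Q(u)$, and its sum is $1/\Lambda$.

Now consider any balanced sequence with sum at most $3/(2\Lambda)$. The forms $\ell_2$ and $\ell_4$ take rational values with denominators bounded independently of $Q$. We take $k_3\ge2rD$ and $C_0$ large, so the asserted lower bound holds unless
$$
\ell_2=\ell_4=0,\qquad|\ell_1|<t^{rD}/2 .
$$
Assume these relations. The sum of the sequence, multiplied by $\Lambda$, lies in $[t^{rD},3/2]$. Hence $0<m_0<2$, so $m_*=m_0=1$ and the preceding calculation applies.

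If $\chi_u$ divides $F$, then $m=m(u)$ and $Q(u)=\ell_4=0$. Otherwise irreducibility of $\chi_u$ makes the resultant of $\chi_u$ and $F$ a nonzero integer. It equals $A_1\chi_u+A_2F$, where $A_1,A_2$ have degree less than $rD$ and their coefficients are, up to sign, minors of the Sylvester matrix. Every $m_i\le\tau^{rD}$, so the entries of this matrix are at most $C\tau^{rD}$ in absolute value. Evaluating at $\tau$ and using (S.4) gives
$$
1\le C\tau^k(|\ell_1|+|\ell_3|),
$$
with $k$ depending only on $r$ and $D$. This proves the lower bound with $k_3=2\max(k,rD)$.

If all four forms vanish, the lower bound fails, so $m=m(u)$ with $Q(u)=0$. Finally, $\ell_3=0$ gives $t=t(u)$. ∎

## References

Acevedo, J., Blekherman, G., Debus, S. and Riener, C. (2023). The wonderful geometry of the Vandermonde map. arXiv:2303.09512.

Bissiri, P. G. and Ongaro, A. (2014). On the topological support of species sampling priors. *Electronic Journal of Statistics* 8, 861–882.

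De Blasi, P., Favaro, S., Lijoi, A., Mena, R. H., Prünster, I. and Ruggiero, M. (2015). Are Gibbs-type priors the most natural generalization of the Dirichlet process? *IEEE Transactions on Pattern Analysis and Machine Intelligence* 37, 212–229.

Debus, S. and Schabert, R. (2026). Hilbert's 17th problem for symmetric functions: undecidability and a counterexample. arXiv:2611.16690.

Gomory, R. E. (1969). Some polyhedra related to combinatorial problems. *Linear Algebra and its Applications* 2, 451–558.

Hatami, H. and Norine, S. (2011). Undecidability of linear inequalities in graph homomorphism densities. *Journal of the American Mathematical Society* 24, 547–565.

Kingman, J. F. C. (1978). The representation of partition structures. *Journal of the London Mathematical Society* 18, 374–380.

Matiyasevich, Y. V. (1993). *Hilbert's Tenth Problem*. MIT Press.

Mena, R. H., Merkatas, C., Nicoleris, T. and Rodríguez, C. E. (2026). Species sampling priors through exact augmentation. arXiv:2611.13323.

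Pitman, J. (1996). Some developments of the Blackwell–MacQueen urn scheme. In *Statistics, Probability and Game Theory*, IMS Lecture Notes–Monograph Series 30, 245–267.

Pitman, J. and Yor, M. (1996). Random discrete distributions derived from self-similar random sets. *Electronic Journal of Probability* 1, no. 4, 1–28.

Rhee, W. T. (1988). Optimal bin packing with items of random sizes. *Mathematics of Operations Research* 13, 140–151.

Rhee, W. T. and Talagrand, M. (1989). Optimal bin packing with items of random sizes II. *SIAM Journal on Computing* 18, 139–151.

Tarski, A. (1951). *A Decision Method for Elementary Algebra and Geometry*. University of California Press.

Valério de Carvalho, J. M. (1999). Exact solution of bin-packing problems using column generation and branch-and-bound. *Annals of Operations Research* 86, 629–659.

Zhu, T. (2021). The distribution of the number of distinct values in a finite exchangeable sequence. arXiv:2103.07518.
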